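# Sharp convergence rates for discretizations of total variation minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crouzeix–Raviart and discontinuous Galerkin discretizations of the Rudin–Osher–Fatemi problem converge in $L^2$ with the quasi-optimal rate $h^{1/2}$ if the dual problem has a Lipschitz solution. Without dual regularity, the known rate is $h^{1/4}$. We show that the exact worst-case rate is $h^{1/3}$. The upper bound holds for all bounded data, on all shape-regular meshes and in all dimensions. It is attained on the standard uniform mesh, in an example whose solution is the characteristic function of a smooth set. The rate $h^{1/3}$ is also exact for the standard isotropic finite difference scheme. For conforming elements of degree $k$ the exact rate is $h^{k/(2k+1)}$, and on quasi-uniform meshes it is attained by every solution with a jump that is not aligned with the mesh.

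## 1. Introduction

### 1.1. The problem and the schemes

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded polyhedral Lipschitz domain, let $\alpha>0$ and let $g\in L^\infty(\Omega)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $TV(v)=|Dv|(\Omega)$. The Rudin–Osher–Fatemi problem [13] asks for the minimizer $u$ of
$$I(v)=TV(v)+\frac\alpha2\|v-g\|^2 .$$

Let $\mathcal T_h$ be conforming, uniformly shape-regular simplicial meshes with maximal diameter $h$. We denote by $\nabla_h$ the elementwise gradient and by $\Pi_h$ the $L^2$ projection onto elementwise constants. A face $S$ has barycenter $x_S$ and diameter $h_S$. Jumps and averages across faces are written $[v]$ and $\{v\}$. Each of the following schemes minimizes
$$I_h(v)=R_h(v)+\frac\alpha2\|\bar v-g\|^2$$
over a finite-dimensional space $V_h$.

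**(CR)** $V_h$ consists of the elementwise affine functions that are continuous at face barycenters. Here $\bar v=\Pi_hv$ and $R_h(v)=\|\nabla_hv\|_1$.

**(DG)** This is the scheme of Bartels [5]. $V_h$ consists of all elementwise affine functions, $\bar v=\Pi_hv$, and $R_h(v)=\|\nabla_hv\|_1+J_h(v)$ with
$$J_h(v)=\frac1r\sum_{S\text{ inner}}|S|\,\alpha_S^{-r}\,|[v](x_S)|^r+\frac1q\sum_S|S|\,\beta_S^q\,|\{v\}(x_S)|^q .$$
As in [5], we assume $r,q\ge1$, $\alpha_S>0$, $\beta_S\ge0$ and $\beta_S^q\le Chh_S$. We also assume $\alpha_S\le1$ if $r=1$, and $\alpha_S^{r/(r-1)}\le Chh_S$ if $r>1$.

**(P$_k$)** $V_h$ consists of the continuous piecewise polynomials of degree at most $k$, where $k\ge1$. Here $\bar v=v$ and $R_h=TV$.

**(FD)** The domain $\Omega=(0,1)^d$ is divided into cubes of side $\ell=1/N$ and diameter $h=\sqrt d\,\ell$. $V_h$ consists of the piecewise constants, $\bar v=v$, and $R_h(v)=\int_\Omega|\nabla^+v|$. The $j$-th component of $\nabla^+v(x)$ is $(v(x+\ell e_j)-v(x))/\ell$ if $x+\ell e_j\in\Omega$, and zero otherwise.

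In each case a minimizer $u_h$ exists and $\bar u_h$ is unique. In (CR), (DG) and (FD), the customary replacement of $g$ by $\Pi_hg$ changes $I_h$ only by a constant.

### 1.2. Previous results

The natural approximation order in $L^2$ for functions in $BV\cap L^\infty$ is $h^{1/2}$. Chambolle and Pock [11] and Bartels [4] proved this rate for (CR), and Bartels [5] proved it for (DG). All three papers assume that a dual solution is Lipschitz continuous.

Bartels, Tovey and Wassmer [9] showed that this assumption can fail, although they still observed the rate $h^{1/2}$ numerically in their example. Bartels and Kaltenbach [6] proved the rate $h^{1/2}$ for certain non-Lipschitz dual solutions, and intermediate rates under Sobolev regularity of a dual solution. This left open whether the rate $h^{1/2}$ always holds.

To my knowledge, the best rate available without dual regularity is $h^{1/4}$:

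- for finite differences with $g\in BV\cap L^\infty$, by Wang and Lucier [14];
- for conforming elements, by Bartels, Nochetto and Salgado [7], improving [2];
- for (CR) with $g\in BV\cap L^\infty$, by Chambolle and Pock [11, Section 5.2].

For (FD), Caillaud and Chambolle [10] found the energy error $h^{2/3}$ in a model problem with one straight diagonal edge. The improved estimates of [8] concern the anisotropic total variation, which we do not consider.

### 1.3. New results

We set $k=1$ for (CR), (DG) and (FD).

**Theorem 1 (upper bounds).** *For each of the four schemes, every $g\in L^\infty(\Omega)$ and all small $h$,*
$$\|u-\bar u_h\|^2+|I_h(u_h)-I(u)|\le C\,h^{2k/(2k+1)} .$$
*The constant depends only on $\Omega$, $\alpha$, $\|g\|_\infty$, $k$, the shape regularity, and the exponents and constants in (DG). In particular, all four lowest-order schemes satisfy $\|u-\bar u_h\|\le Ch^{1/3}$.*

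**Theorem 2 (the exponent $1/3$ is sharp).** *Let $\Omega=(0,1)^2$ and $\alpha>0$. Let $\mathcal T_h$ be the uniform mesh of squares of side $1/N$, each cut in the direction $(1,-1)$. There are a smooth set $E\Subset\Omega$, a constant $c>0$ and the following data, all with exact solution $u=\chi_E$.*

*(a) One datum $g\in L^\infty(\Omega)$ for which (CR) and (DG) satisfy $\|u-\bar u_h\|\ge ch^{1/3}$ for all small $h$.*

*(b) One datum $g$ with $g-\chi_E\in C(\overline\Omega)\cap W^{1,1}(\Omega)$ for which (CR) and (DG) satisfy $\|u-\bar u_h\|\ge ch^{1/3}|\log h|^{-16}$ for all small $h$.*

*(c) One datum $g$ with $g-\chi_E\in C_c^\infty(\Omega)$ for which (FD) satisfies $\|u-u_h\|\ge ch^{1/3}$ for all small $h$.*

Thus the rate $h^{1/2}$ of [4, 5, 11] is false without a hypothesis on the dual solution, even for $g\in BV\cap L^\infty$.

For conforming elements the lower bound holds for all solutions with a non-aligned jump. Let $J_u$ be the jump set of $u$, and write $Dv=\nu_v|Dv|$ for the polar decomposition.

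**Theorem 3 (exact rate for conforming elements).** *Let the meshes be quasi-uniform. Suppose that both unit normals of every face lie in a fixed closed set $\mathcal N\subset\mathbb S^{d-1}$. Let $g\in L^\infty(\Omega)$ be any datum with*
$$\mathcal H^{d-1}\big(\{x\in J_u:\nu_u(x)\notin\mathcal N\}\big)>0 .$$
*Then there are $c,C>0$ such that, for all small $h$, the solution of (P$_k$) satisfies*
$$c\,h^{k/(2k+1)}\le\|u-u_h\|\le C\,h^{k/(2k+1)} .$$

For example, $\mathcal N$ is finite for uniform refinements of a planar mesh, so the theorem applies whenever $u$ jumps along a circular arc. Raising the polynomial degree therefore improves the rate even though $u$ is discontinuous. The exponent tends to $1/2$, but no fixed degree reaches it.

### 1.4. Method

The proofs of the rate $h^{1/4}$ in [7, 11, 14] mollify at a scale $\varepsilon$, interpolate, and balance an energy error $\varepsilon+h/\varepsilon$. We keep this framework and the discrete duality of [4, 5, 11].

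The new observation is that an average of vectors in the unit ball can be close to the unit sphere only if their variance is small. The same variance controls the interpolation error. This replaces $h/\varepsilon$ by $(h/\varepsilon)^{2k}$.

For the lower bound for (CR) and (DG), we show that an oscillation at the mesh scale lowers the discrete energy of a wavy transition layer of width $h^{2/3}$. The same width occurs for finite differences in [10].

## 2. Preliminaries

Throughout, $h$ is small, $c$ and $C$ are positive constants independent of $h$, and
$$\varepsilon=h^{2k/(2k+1)},\qquad \kappa=h/\varepsilon,\qquad\text{so that}\quad\kappa^{2k}=\varepsilon .$$
Standard facts on $BV$ functions are taken from [1].

### 2.1. Optimality conditions

We use the following facts from [3, Chapter 10]. The minimizer satisfies $\|u\|_\infty\le\|g\|_\infty$ and $TV(u)\le I(0)$. With $\mu=\alpha(u-g)\in L^\infty(\Omega)$, it is characterized by the existence of a field $z$, a dual solution, such that
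$$|z|\le1,\qquad \int_\Omega z\cdot\nabla f=-(\mu,f)\ \ \text{for all }f\in W^{1,1}(\Omega),\qquad TV(u)=-(\mu,u). \tag{2.1}$$
In particular $\operatorname{div}z=\mu$, and $|(\mu,w)|\le TV(w)$ for $w\in BV(\Omega)$. Expanding the square gives, for all $v\in V_h$,
$$I_h(v)-I(u)=\mathcal E_h(v)+\frac\alpha2\|\bar v-u\|^2,\qquad \mathcal E_h(v):=R_h(v)+(\mu,\bar v). \tag{2.2}$$
We also have $R_h(u_h)\le I_h(0)\le C$.

### 2.2. The nonconforming schemes

Every $f\in BV(\Omega)\cap L^\infty(\Omega)$ has a Crouzeix–Raviart quasi-interpolant $\mathcal I_hf$ with
$$\|\nabla_h\mathcal I_hf\|_1\le TV(f),\qquad \|\Pi_h\mathcal I_hf-f\|_1\le Ch\,TV(f),\qquad \|\mathcal I_hf\|_\infty\le C\|f\|_\infty . \tag{2.3}$$
Moreover, $\nabla_h\mathcal I_hf=\Pi_h\nabla f$ if $f\in W^{1,1}(\Omega)$; see [4, 5, 11].

For (CR) we put $J_h=0$. Since $\sum_S|S|h_S\le C$, in both (CR) and (DG) every Crouzeix–Raviart function $v$ with $\|v\|_\infty\le C$ satisfies
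$$J_h(v)\le Ch. \tag{2.4}$$

The next lemma is the form of discrete duality that we need.

**Lemma 4.** *Consider (CR), (DG) or (FD). There is a constant $C_0$ such that, for all $v\in V_h$ and all $y\in C_c^1(\Omega;\mathbb R^d)$ with $|y|\le1$,*
$$TV(\bar v)\le C(R_h(v)+h),\qquad -(\operatorname{div}y,\bar v)\le\Gamma(y)\,R_h(v)+Ch,$$
*where*
$$\Gamma(y)=\max\Big\{1,\ \sup_{|x-x'|\le h}\big(|y(x)|+C_0|y(x')-y(x)|\big)\Big\}.$$

*Proof.* Consider (CR) and (DG) first. The conditions on $\alpha_S$, together with Young's inequality if $r>1$, give
$$\sum_{S\text{ inner}}|S|\,|[v](x_S)|\le J_h(v)+Ch .$$
On $S=T\cap T'$, the jump of $\bar v$ differs from $[v](x_S)$ by at most $Ch_S(|\nabla v|_T|+|\nabla v|_{T'}|)$. This proves the first inequality.

Let $y_h$ be the lowest-order Raviart–Thomas interpolant of $y$. Then $\operatorname{div}y_h=\Pi_h\operatorname{div}y$. The normal components of $y_h$ are face means of those of $y$, so they are bounded by $1$. Elementwise integration by parts gives
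$$-(\operatorname{div}y,\bar v)=-(\operatorname{div}y_h,v)\le\int_\Omega y_h\cdot\nabla_hv+\sum_{S\text{ inner}}|S|\,|[v](x_S)| .$$
On each element the interpolation reproduces constants and is stable in $L^\infty$. Hence $|y_h|\le\Gamma(y)$ for a suitable $C_0$, and the second inequality follows.

For (FD), we have $TV(v)\le\sqrt d\,R_h(v)$ and
$$-(\operatorname{div}y,v)=\int_\Omega y_h\cdot\nabla^+v. \tag{2.5}$$
Here the $j$-th component of $y_h$ on a cube is the mean of $y_j$ over the face with outer normal $e_j$. Again $|y_h|\le\Gamma(y)$. ∎

### 2.3. The variance lemma

Define
$$\omega(x)=\Big(1-\frac{|x|^2}{\varepsilon^2}\Big)_+,\qquad \rho=c_{d,k}\,\varepsilon^{-d}\omega^{2k},\qquad W=\varepsilon^{-d}(\omega^k+\kappa^k)\,\chi_{B_{3\varepsilon}},$$
where $c_{d,k}$ is chosen so that $\int\rho=1$. Write $\rho_\xi=\rho(\cdot-\xi)$, and likewise $\omega_\xi$ and $W_\xi$.

We have $\rho\in C^k$ and $|D^k\rho|\le C\varepsilon^{-d-k}\omega^k$. Since $\omega$ is $2/\varepsilon$-Lipschitz,
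$$h^k|D^k\rho_\xi(x')|\le C\kappa^kW_\xi(x)\qquad\text{whenever }|x-x'|\le2h. \tag{2.6}$$

**Lemma 5.** *Let $\zeta:\mathbb R^d\to\mathbb R^d$ be measurable with $|\zeta|\le1$. Let $\xi\in\mathbb R^d$ and $\bar\zeta=\int\rho_\xi\zeta$. For every $C_1>0$ there is $C=C(C_1,d,k)$ such that*
$$|\bar\zeta|+C_1\kappa^k\int_{\mathbb R^d}W_\xi\,|\zeta-\bar\zeta|\le1+C\varepsilon .$$

*Proof.* Put $\sigma=(1-|\bar\zeta|^2)^{1/2}$. Then
$$\int\rho_\xi|\zeta-\bar\zeta|^2=\int\rho_\xi|\zeta|^2-|\bar\zeta|^2\le\sigma^2 .$$
The Cauchy–Schwarz inequality gives $\varepsilon^{-d}\int\omega_\xi^k|\zeta-\bar\zeta|\le C\sigma$. Hence $\int W_\xi|\zeta-\bar\zeta|\le C(\sigma+\kappa^k)$. Since $|\bar\zeta|^2+\sigma^2=1$,
$$|\bar\zeta|+C\kappa^k\sigma+C\kappa^{2k}\le(1+C^2\kappa^{2k})^{1/2}+C\kappa^{2k}.$$
The claim follows from $\kappa^{2k}=\varepsilon$. ∎

### 2.4. Smoothing near the boundary

We move the domain into itself along a transversal field, a standard device (compare [12]).

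**Lemma 6.** *Let $\Omega'=\Omega+B_{2\varepsilon}$. There is a smooth diffeomorphism $\Phi$ of $\mathbb R^d$ with*
$$|D\Phi-\mathrm{Id}|\le C\varepsilon,\qquad \Phi(\Omega')\subset\Omega,\qquad \Phi(\Omega)+B_{2\varepsilon}\subset\Omega,$$
*such that all $w\in BV(\Omega)$ satisfy*
$$|D(w\circ\Phi)|(\Omega')\le(1+C\varepsilon)\,TV(w),$$
$$\|\rho*(w\circ\Phi)-w\|_1+\|(\rho*w)\circ\Phi-w\|_1\le C\varepsilon\,TV(w).$$

*Proof.* Let $\operatorname{sd}_\Omega$ be the signed distance to $\partial\Omega$, positive inside. Near each boundary point, the cone property provides a constant vector $e$ with $e\cdot\nabla\operatorname{sd}_\Omega\ge3$ almost everywhere. A partition of unity gives $X\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $X\cdot\nabla\operatorname{sd}_\Omega\ge3$ almost everywhere in a fixed neighborhood of $\partial\Omega$.

Let $\Phi_t$ be the flow of $X$, and put $\Phi=\Phi_\varepsilon$. In that neighborhood, $\operatorname{sd}_\Omega$ grows at rate at least $3$ along almost every trajectory, and by continuity along every trajectory. This proves the inclusions, and also $\Phi_t(\Omega)\subset\Omega$ for $t\ge0$.

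Let $w$ be smooth. The first estimate is a change of variables. Integration along trajectories gives $\|w\circ\Phi-w\|_1\le C\varepsilon TV(w)$. The second estimate then follows from
$$\|\rho*f-f\|_{L^1(A)}\le\varepsilon\,|Df|(A+B_\varepsilon),$$
applied with $(f,A)=(w\circ\Phi,\Omega)$ and $(f,A)=(w,\Phi(\Omega))$. Strict approximation extends both estimates to $BV(\Omega)$. ∎

## 3. Proof of Theorem 1

We prove two statements.

- **(L)** $\mathcal E_h(u_h)\ge-C\varepsilon$.
- **(U)** There is $v\in V_h$ with $R_h(v)\le TV(u)+C\varepsilon$, $\|\bar v-u\|_1\le C\varepsilon$ and $\|\bar v\|_\infty\le C$.

Statement (U) implies $I_h(u_h)\le I_h(v)\le I(u)+C\varepsilon$. Together with (L) and (2.2), this gives Theorem 1. It also gives the bound
$$\mathcal E_h(u_h)\le C\varepsilon, \tag{3.1}$$
which we use later.

### 3.1. Proof of (L)

For (P$_k$) we have $\mathcal E_h\ge0$ by (2.1). For the other schemes $k=1$. Extend $z$ by zero and define $\zeta$ by
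$$\zeta(\Phi(x))=\theta\,\frac{D\Phi(x)\,z(x)}{\det D\Phi(x)},$$
with $\theta=1-C\varepsilon$ chosen so that $|\zeta|\le1$. Then $y=\rho*\zeta$ belongs to $C_c^1(\Omega;\mathbb R^d)$ and satisfies $|y|\le1$.

For $w\in BV(\Omega)$, a change of variables and (2.1) give
$$(\operatorname{div}y,w)=-\int\zeta\cdot\nabla(\rho*w)=\theta\,\big(\mu,(\rho*w)\circ\Phi\big).$$
Since $\mu$ is bounded and $|(\mu,w)|\le TV(w)$, Lemma 6 yields
$$|(\operatorname{div}y-\mu,w)|\le C\varepsilon\,TV(w). \tag{3.2}$$

If $|x-x'|\le h$, then (2.6) gives
$$|y(x')-y(x)|=\Big|\int(\rho_{x'}-\rho_x)\,(\zeta-y(x))\Big|\le C\kappa\int W_x\,|\zeta-y(x)| .$$
Lemma 5 now shows that $\Gamma(y)\le1+C\varepsilon$. By (3.2), Lemma 4 and $R_h(u_h)\le C$,
$$-(\mu,\bar u_h)\le-(\operatorname{div}y,\bar u_h)+C\varepsilon\le R_h(u_h)+C\varepsilon .$$
This is (L).

### 3.2. Proof of (U)

For (CR) and (DG), take $v=\mathcal I_hu$ and use (2.3) and (2.4).

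For the other schemes, put $u^\varepsilon=\rho*(u\circ\Phi)$ on $\overline\Omega$, and let $m$ be the measure $D(u\circ\Phi)$ on $\Omega'$. Then $\nabla u^\varepsilon(x)=\int\rho_\xi(x)\,dm(\xi)$. Lemma 6 gives
$$|m|(\Omega')\le TV(u)+C\varepsilon,\qquad \|u^\varepsilon-u\|_1\le C\varepsilon,\qquad \|u^\varepsilon\|_\infty\le\|g\|_\infty. \tag{3.3}$$

**The scheme (P$_k$).** Let $x_i$ and $\psi_i$ be the Lagrange nodes and basis functions, and let $v=\sum_iu^\varepsilon(x_i)\psi_i$. Then $\|v\|_\infty\le C$. For $f\in C^k(\mathbb R^d)$ define
$$Af(x)=\sum_i\psi_i(x)\,(x_i-x)\int_0^1f(x+t(x_i-x))\,dt .$$
This is a continuous, piecewise $C^1$ vector field on $\overline\Omega$. On an element $T$ it depends only on $f|_T$. Since $\sum_i\psi_i=1$,
$$v(x)-u^\varepsilon(x)=\int A\rho_\xi(x)\cdot dm(\xi). \tag{3.4}$$

Suppose $f$ is a polynomial of degree less than $k$. Then $x'\mapsto(x'-x)\int_0^1f(x+t(x'-x))\,dt$ is a polynomial of degree at most $k$ that vanishes at $x$. Lagrange interpolation reproduces it, so $Af=0$.

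On an element $T$ of diameter $h_T$ we also have
$$h_T^{-1}|Af|+|DAf|\le C\big(\|f\|_{L^\infty(T)}+h_T\|\nabla f\|_{L^\infty(T)}\big).$$
After subtracting a Taylor polynomial from $f$, we may replace the right side by $Ch_T^k\|D^kf\|_{L^\infty(T)}$. By (2.6),
$$h^{-1}|A\rho_\xi(x)|+|DA\rho_\xi(x)|\le C\kappa^kW_\xi(x'')\qquad\text{for }x\in T,\ |x''-x|\le h. \tag{3.5}$$
In particular, (3.4) gives $\|v-u^\varepsilon\|_1\le Ch$.

It remains to estimate $TV(v)$. Let $\zeta=\nabla v/|\nabla v|$, with $\zeta=0$ where $\nabla v=0$ and outside $\Omega$. By (3.4),
$$TV(v)=\int F(\xi)\cdot dm(\xi),\qquad F(\xi)=\int_\Omega\big(\rho_\xi\,\zeta+(DA\rho_\xi)\,\zeta\big)\,dx .$$
Fix $\xi$ and put $\bar\zeta=\int\rho_\xi\zeta$. With $n$ the outer normal of $\Omega$, the divergence theorem gives
$$F(\xi)=\bar\zeta+\int_\Omega(DA\rho_\xi)(\zeta-\bar\zeta)\,dx+\int_{\partial\Omega}(n\cdot\bar\zeta)\,A\rho_\xi\,d\mathcal H^{d-1}.$$

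To treat the boundary term, take $x\in\partial\Omega$ and average (3.5) over $x''\in B_h(x)\setminus\Omega$. This set has measure at least $ch^d$. Fubini's theorem and the bound $\mathcal H^{d-1}(\partial\Omega\cap B_h(x''))\le Ch^{d-1}$ give
$$\int_{\partial\Omega}|A\rho_\xi|\,d\mathcal H^{d-1}\le C\kappa^k\int_{\mathbb R^d\setminus\Omega}W_\xi .$$
Outside $\Omega$ we have $|\bar\zeta|=|\zeta-\bar\zeta|$. Therefore, by (3.5) and Lemma 5,
$$|F(\xi)|\le|\bar\zeta|+C\kappa^k\int_{\mathbb R^d}W_\xi\,|\zeta-\bar\zeta|\le1+C\varepsilon. \tag{3.6}$$
With (3.3), this proves (U).

**The scheme (FD).** Let $v=\Pi_hu^\varepsilon$. Then $\|v\|_\infty\le C$ and $\|v-u^\varepsilon\|_1\le Ch$. Let $\zeta=\nabla^+v/|\nabla^+v|$, again extended by zero. This field is piecewise constant, and $\zeta_j(x)=0$ unless both $x$ and $x+\ell e_j$ lie in $\Omega$. Hence
$$R_h(v)=\sum_j\int\zeta_j(x)\,\frac{u^\varepsilon(x+\ell e_j)-u^\varepsilon(x)}{\ell}\,dx=\int F\cdot dm,$$
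where
$$F_j(\xi)=\int\zeta_j\,(\rho_\xi+K_{j,\xi}),\qquad K_{j,\xi}=\int_0^1\rho_\xi(\cdot+t\ell e_j)\,dt-\rho_\xi .$$
We have $\int K_{j,\xi}=0$, and $|K_{j,\xi}|\le C\kappa W_\xi$ by (2.6). So (3.6) holds again, and (U) follows. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. The data

Put $\nu=(1,-1)/\sqrt2$ and $\tau=(1,1)/\sqrt2$. Choose a smooth open set $E\Subset\Omega$ whose boundary contains a segment with inner normal $\nu$. Let $x_*$ be the midpoint of this segment. We use the coordinates
$$s=(x-x_*)\cdot\nu,\qquad t=(x-x_*)\cdot\tau,$$
and subscripts $s,t$ denote partial derivatives.

Let $\operatorname{sd}_E$ be the signed distance to $\partial E$, positive in $E$. Choose $z_0\in C_c^\infty(\Omega;\mathbb R^2)$ with $|z_0|\le1$ and $z_0=\nabla\operatorname{sd}_E$ near $\partial E$. Fix $L>0$ so small that $\operatorname{sd}_E=s$ and $z_0=\nu$ on $\{|s|,|t|<2L\}$. Fix nonzero functions $b\in C_c^\infty(1,2)$ and $\eta\in C_c^\infty(-L,L)$ with $|b'|\le\frac12$ and $0\le\eta\le1$.

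Let $\delta_j=2^{-j}$ for $j\ge j_0$, where $j_0$ is large. Let $0<a_j\le a_*$, where $a_*\le1$ is a small constant fixed below. The constants in this section do not depend on the sequence $(a_j)$. Writing $\delta=\delta_j$ and $a=a_j$, define
$$\varphi_j=\operatorname{sd}_E+a\delta\,b(s/\delta)\,\eta(t)\sin(t/\sqrt\delta),\qquad \Lambda_j=\{\delta<s<2\delta,\ |t|<L\}.$$

On $\Lambda_j$ we have $\frac12\le\partial_s\varphi_j\le\frac32$. The slope $p=\partial_t\varphi_j/\partial_s\varphi_j$ satisfies
$$|\partial_s^m\partial_t^np|\le C_{m,n}\,a\,\delta^{1/2-m-n/2}. \tag{4.1}$$
Define $z_j\in C_c^\infty(\Lambda_j;\mathbb R^2)$ by
$$\nu+z_j=\frac{\nabla\varphi_j}{|\nabla\varphi_j|}=\frac{\nu+p\tau}{\sqrt{1+p^2}}\qquad\text{on }\Lambda_j .$$
Its divergence is $\mu_j=(p_t-pp_s)(1+p^2)^{-3/2}$. By (4.1),
$$|z_j|\le Ca_j\delta_j^{1/2},\qquad |Dz_j|\le Ca_j\delta_j^{-1/2},\qquad \|\mu_j\|_\infty+\|\nabla\mu_j\|_1\le Ca_j. \tag{4.2}$$

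Set
$$z=z_0+\sum_{j\ge j_0}z_j,\qquad \mu=\operatorname{div}z,\qquad g=\chi_E-\mu/\alpha .$$
The sets $\Lambda_j$ are disjoint, so $|z|\le1$ and $\|\mu\|_\infty\le C$. Each $z_j$ has compact support in $E$, so
$$(\mu_j,\chi_E)=0. \tag{4.3}$$
It follows that $-(\mu,\chi_E)=-(\operatorname{div}z_0,\chi_E)=TV(\chi_E)$. By (2.1), the exact solution is $u=\chi_E$.

**Proposition 7.** *There are constants $a_*,c,M>0$ with the following property. Let $h$ be small, choose $j$ with $\delta_j\le h^{2/3}<2\delta_j$, and suppose that $M\delta_j\le a_j^8$. Then (CR) and (DG) satisfy*
$$\|u-\bar u_h\|\ge c\,a_j^8\,h^{1/3}.$$

Part (a) of Theorem 2 follows by taking $a_j=a_*$. Part (b) follows by taking $a_j=a_*j^{-2}$, because $\sum_j\mu_j$ then converges in $C(\overline\Omega)\cap W^{1,1}(\Omega)$ by (4.2).

### 4.2. Proof of Proposition 7

Write $\delta=\delta_j$, $a=a_j$ and $\Lambda=\Lambda_j$. Note that $h$ is comparable to $\delta^{3/2}$ and that $|\Lambda|=2L\delta$.

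**Step 1: a transition layer calibrated by $z$.** Let
$$u^1=\min\{1,(\varphi_j/\delta-1)_+\}.$$
This Lipschitz function passes from $0$ to $1$ across the layer $\{\delta<\operatorname{sd}_E<2\delta\}$. In that layer $z=\nabla\varphi_j/|\nabla\varphi_j|$. Thus $\nabla u^1=|\nabla u^1|\,z$ almost everywhere, and
$$TV(u^1)=-(\mu,u^1)\le C,\qquad \|u^1-u\|^2\le C\delta,\qquad |\nabla u^1|\ge\frac1{2\delta}\ \text{ on }\Lambda. \tag{4.4}$$

**Step 2: an oscillation at the mesh scale.** For a small $\lambda>0$, let
$$f=-\lambda\sqrt\delta\;b'(s/\delta)\,\eta(t)\cos(t/\sqrt\delta).$$
Then $|D^mf|\le C_m\lambda\delta^{1/2-m}$. Let $w$ be the Crouzeix–Raviart function with the following values at edge midpoints:
$$w(x_S)=\begin{cases}f(x_S)&\text{if $S$ is horizontal},\\-f(x_S)&\text{if $S$ is vertical},\\0&\text{if $S$ is diagonal}.\end{cases}$$
Since $h/\delta\to0$, the function $w$ is supported in $\Lambda$ for small $h$. Hence
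$$\|w\|_\infty\le C\sqrt\delta,\qquad \|w\|_1\le Ch,\qquad \int_\Omega\nabla_hw=0. \tag{4.5}$$
The last identity follows from elementwise integration by parts.

Let $x_H$ and $x_V$ be the midpoints of the horizontal and the vertical edge of a triangle. Recall that the squares have side $\ell=h/\sqrt2$. On that triangle,
$$\nabla w=\pm\frac2\ell\big(f(x_V),-f(x_H)\big),\qquad x_V-x_H=\mp\frac h2\,\nu .$$
The upper signs apply to lower-left triangles and the lower signs to upper-right triangles. Thus $\tau\cdot\nabla w=\pm\frac2h(f(x_V)-f(x_H))$. On both types of triangles, Taylor's formula gives
$$|\nabla_hw|\le C\lambda/\delta,\qquad \tau\cdot\nabla_hw=-f_s+O(\lambda),\qquad |\tau\cdot\nabla_hw|\le C\lambda\delta^{-1/2}. \tag{4.6}$$

**Step 3: the oscillation lowers the broken total variation.** Put
$$p^0=a\sqrt\delta\;b(s/\delta)\,\eta(t)\cos(t/\sqrt\delta).$$
On $\Lambda$, the definition of $z$ gives
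$$z\cdot\nu=1+O(a^2\delta),\qquad z\cdot\tau=p^0+O\big(a\sqrt\delta\,(a+\sqrt\delta)\big).$$
By (4.5) and (4.6),
$$\int z\cdot\nabla_hw=\int(z-\nu)\cdot\nabla_hw=-\int p^0f_s+O\big(\lambda a\delta\,(a+\sqrt\delta)\big).$$
Integration by parts in $s$ evaluates the main term:
$$-\int p^0f_s=\int p^0_sf=-\lambda a\delta\int_1^2(b')^2\int_{-L}^L\eta(t)^2\cos^2(t/\sqrt\delta)\,dt .$$
The last integral tends to $\frac12\int\eta^2>0$ as $\delta\to0$. We now fix $a_*$ so small that, for all small $h$,
$$\int z\cdot\nabla_hw\le-c\lambda a\delta .$$

On $\Lambda$, decompose $\nabla u^1+\nabla_hw=Y_1z+Y_2z^\perp$. If $\lambda$ is below a fixed constant, then (4.1), (4.4) and (4.6) give
$$Y_1=|\nabla u^1|+z\cdot\nabla_hw\ge\frac1{4\delta},\qquad |Y_2|\le|\tau\cdot\nabla_hw|+|p|\,|\nabla_hw|\le C\lambda\delta^{-1/2}.$$
Since $(Y_1^2+Y_2^2)^{1/2}\le Y_1+Y_2^2/(2Y_1)$, we obtain
$$\int_\Omega|\nabla u^1+\nabla_hw|\le TV(u^1)-c\lambda a\delta+C\lambda^2\delta .$$
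Take $\lambda$ to be a small fixed multiple of $a$. Because $\nabla_h(\mathcal I_hu^1+w)=\Pi_h(\nabla u^1+\nabla_hw)$, Jensen's inequality yields
$$\|\nabla_h(\mathcal I_hu^1+w)\|_1\le TV(u^1)-ca^2\delta. \tag{4.7}$$

**Step 4: an energy deficit.** For $0<\vartheta<1$, put
$$v=(1-\vartheta)\,\mathcal I_hu+\vartheta\,(\mathcal I_hu^1+w),\qquad u^\vartheta=(1-\vartheta)u+\vartheta u^1 .$$
By (2.3) and (4.5), we have $\|v\|_\infty\le C$ and $\|\bar v-u^\vartheta\|_1\le Ch$. Using (2.3), (2.4), (4.4) and (4.7), we find
$$R_h(v)\le-(\mu,u^\vartheta)-c\vartheta a^2\delta+Ch,\qquad \|\bar v-u\|^2\le C\vartheta^2\delta+Ch .$$
By (2.2) and the minimality of $u_h$,
$$\mathcal E_h(u_h)\le I_h(v)-I(u)\le-c\vartheta a^2\delta+C\vartheta^2\delta+Ch .$$
Taking $\vartheta$ to be a small fixed multiple of $a^2$, we obtain a constant $c_1>0$ with
$$R_h(u_h)+(\mu,\bar u_h)\le-c_1a^4\delta+Ch. \tag{4.8}$$

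**Step 5: from the energy deficit to the $L^2$ error.** Let $\delta'=Ma^{-8}\delta$, which is at most $1$ by assumption. Remove the fine layers from $z$ by setting
$$z'=z_0+\sum_{\delta_i>\delta'}z_i,\qquad \mu'=\operatorname{div}z' .$$
The field $z'$ is smooth and compactly supported, and $|z'|\le1$. By (4.2), $|Dz'|\le C(\delta')^{-1/2}$. Lemma 4 therefore gives
$$R_h(u_h)+(\mu',\bar u_h)\ge-Ch(\delta')^{-1/2}.$$
Subtract this from (4.8), and note that $h\le h(\delta')^{-1/2}\le CM^{-1/2}a^4\delta$. For a sufficiently large fixed $M$,
$$(\mu-\mu',\bar u_h)\le-\tfrac12c_1a^4\delta .$$

By (4.3), $(\mu-\mu',u)=0$. Moreover, $\mu-\mu'$ is bounded by $C$ and is supported in a set of area at most $C\delta'$. Hence
$$\tfrac12c_1a^4\delta\le(\mu-\mu',u-\bar u_h)\le C\sqrt{\delta'}\,\|u-\bar u_h\| .$$
This gives $\|u-\bar u_h\|\ge ca^8\sqrt\delta$ and proves the proposition. ∎

### 4.3. Proof of Theorem 2(c)

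Take $z=z_0$ and $g=\chi_E-\alpha^{-1}\operatorname{div}z_0$, so that again $u=\chi_E$. Apply (2.5) with $y=z_0$. Then $|y_h|\le1+Ch$ everywhere, and $y_h=\nu$ on $U=\{|s|,|t|<L\}$. By (3.1),
$$\int_U\big(|\nabla^+u_h|-\nu\cdot\nabla^+u_h\big)\le\mathcal E_h(u_h)+Ch\le Ch^{2/3}.$$
Every $Y\in\mathbb R^2$ satisfies $(\tau\cdot Y)^2\le2|Y|(|Y|-\nu\cdot Y)$. The Cauchy–Schwarz inequality therefore gives
$$\int_U|\tau\cdot\nabla^+u_h|\le Ch^{1/3}. \tag{4.9}$$

Fix $f\in C_c^\infty(-1,1)$ with $f'(0)=-1$. Let $R=\lambda h^{2/3}$ with $\lambda\in(0,1)$, and let $\Psi=\eta(t)f(s/R)$. The constants below do not depend on $\lambda$, provided $h$ is small in terms of $\lambda$. Summation by parts gives $\int\Psi\,\tau\cdot\nabla^+u_h=(u_h,G)$, where
$$G=\frac{\Psi(\cdot-\ell e_1)+\Psi(\cdot-\ell e_2)-2\Psi}{h}=-\Psi_t+\frac h4\Delta\Psi+O(h^2R^{-3}).$$
The support of $G$ has area $O(R)$. Hence $\|G\|\le ChR^{-3/2}$ and
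$$(u,G)=\frac h{4R}\int\eta+O(h^2R^{-2})\ge\frac{ch}R .$$
By (4.9), $|(u_h,G)|\le Ch^{1/3}=C\lambda h/R$. For a small fixed $\lambda$, it follows that $(u-u_h,G)\ge ch/R$. Therefore $\|u-u_h\|\ge c\sqrt R$, which is the claim. ∎

## 5. Proof of Theorem 3

The upper bound is Theorem 1. For the lower bound, we show that $u_h$ is almost constant in directions tangential to the jump. The next lemma then forces $u_h$ to be close to a single polynomial on balls of radius comparable to $\varepsilon$.

Let $\mathbb P_k$ denote the polynomials of degree at most $k$.

**Lemma 8.** *Let $n$ be a unit vector with $\operatorname{dist}(n,\mathcal N)\ge\gamma>0$, and let $P$ be the orthogonal projection onto $n^\perp$. Suppose $R\ge h$ and $B_{2R}(x)\subset\Omega$. Then all $v\in V_h$ satisfy*
$$\inf_{\pi\in\mathbb P_k}\|v-\pi\|_{L^1(B_R(x))}\le C_\gamma\,R\,(R/h)^k\,\|P\nabla v\|_{L^1(B_{2R}(x))}.$$

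*Proof.* Let $\pi_T$ be the polynomial that equals $v$ on $T$. Consider a face $S=T\cap T'$ that meets $B_R(x)$, with unit normal $n_S$. By continuity of $v$, the polynomial $\pi_S=\pi_T-\pi_{T'}$ vanishes on the hyperplane containing $S$.

The unit vector $e=Pn_S/|Pn_S|$ satisfies $e\cdot n_S=|Pn_S|\ge c\gamma$. Integrate from the hyperplane in the direction $e$. Equivalence of norms on polynomials and quasi-uniformity then give
$$\|\pi_S\|_{L^\infty(B_h(x_S))}\le Ch\,\|\partial_e\pi_S\|_{L^\infty(B_{Ch}(x_S))}\le Ch^{1-d}\,\|P\nabla v\|_{L^1(T\cup T')}.$$
Since $\pi_S$ has degree at most $k$,
$$|S|\,\|\pi_S\|_{L^\infty(B_R(x))}\le C(R/h)^k\,\|P\nabla v\|_{L^1(T\cup T')}.$$

Equip $\mathbb P_k$ with the norm of $L^\infty(B_R(x))$. Consider the piecewise constant map $B_R(x)\to\mathbb P_k$ that takes the value $\pi_T$ on $T$. Summing over faces shows that its total variation is at most $C(R/h)^k\|P\nabla v\|_{L^1(B_{2R}(x))}$.

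Let $\pi$ be the mean value of this map. On $T\cap B_R(x)$ we have $|v-\pi|\le\|\pi_T-\pi\|_{L^\infty(B_R(x))}$. The claim follows from the Poincaré inequality for $BV$ maps with values in a finite-dimensional space. ∎

**Step 1: a uniform piece of the jump set.** At a jump point, the blow-ups of $u$ converge in $L^1(B_1)$ to a nonconstant step function. This function has positive distance from $\mathbb P_k$. Moreover, $\limsup_{R\to0}R^{1-d}|Du|(B_R(x))$ is finite for $\mathcal H^{d-1}$-almost every $x$.

By countable exhaustion, there are $\gamma\in(0,1)$, $R_0>0$ and a Borel set $\Sigma\subset J_u$ with $\Sigma\Subset\Omega$ and $|Du|(\Sigma)>0$ with the following property. For all $x\in\Sigma$ and $R\le R_0$,
$$\operatorname{dist}(\nu_u(x),\mathcal N)\ge\gamma,\qquad \inf_{\pi\in\mathbb P_k}\|u-\pi\|_{L^1(B_R(x))}\ge\gamma R^d,\qquad |Du|(B_R(x))\le\gamma^{-1}R^{d-1}. \tag{5.1}$$
Let $\mathfrak m$ be the restriction of $|Du|$ to $\Sigma$. By the last bound and Fubini's theorem, all $F\ge0$ and all small $R$ satisfy
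$$\int\Big(\int_{B_{2R}(x)}F\Big)\,d\mathfrak m(x)\le CR^{d-1}\int_\Omega F. \tag{5.2}$$

**Step 2: gradients of almost minimizers align with $z$.** Fix $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ near $\overline\Sigma$. Let $K=|B_{2\varepsilon}|^{-1}\chi_{B_{2\varepsilon}}$. For $v\in BV(\Omega)$ define
$$e_v(x)=\int K(x-\xi)\,\phi(\xi)\,|z(\xi)-\nu_v(x)|^2\,d\xi .$$
We have $|z-\nu_v|^2\le2(1-z\cdot\nu_v)$, and $\operatorname{div}(\phi z)$ is bounded with compact support in $\Omega$. Therefore
$$\begin{aligned}
\frac12\int e_v\,d|Dv|&\le\int K*\phi\;d|Dv|+\big(\operatorname{div}(\phi z),K*v\big)\\
&\le\int\phi\,d|Dv|+\big(\operatorname{div}(\phi z),v\big)+C\varepsilon\,TV(v)\\
&\le TV(v)+(\mu,v)+C\varepsilon\,TV(v).
\end{aligned}$$
In the last step we added the quantity $\int(1-\phi)\,d|Dv|+(\operatorname{div}((1-\phi)z),v)$. It is nonnegative for smooth $v$ by (2.1), and for general $v$ by strict approximation.

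Using (2.1) for $v=u$ and (3.1) for $v=u_h$, we obtain
$$\int e_u\,d|Du|+\int_\Omega e_{u_h}|\nabla u_h|\,dx\le C\varepsilon. \tag{5.3}$$

For $x\in\Sigma$, let $n(x)$ be the mean of $z$ over $B_\varepsilon(x)$. If $|x'-x|<\varepsilon$, then $B_\varepsilon(x)\subset B_{2\varepsilon}(x')$. Jensen's inequality gives
$$|n(x)-\nu_v(x')|^2\le2^d\,e_v(x'). \tag{5.4}$$

First take $v=u$ and $x'=x$. By (5.3) and Chebyshev's inequality, the set
$$\Sigma_h=\{x\in\Sigma:|n(x)-\nu_u(x)|\le\gamma/4\}$$
satisfies $\mathfrak m(\Sigma_h)\ge\frac12\mathfrak m(\Sigma)$ for small $h$. For $x\in\Sigma_h$, the unit vector $n(x)/|n(x)|$ has distance at least $\gamma/2$ from $\mathcal N$.

Next take $v=u_h$. Let $P_x$ be the projection onto $n(x)^\perp$, and put $F=e_{u_h}^{1/2}|\nabla u_h|$. Then (5.4), (5.3) and the Cauchy–Schwarz inequality give
$$|P_x\nabla u_h|\le CF\ \text{ on }B_\varepsilon(x),\qquad \int_\Omega F\le C\sqrt\varepsilon. \tag{5.5}$$

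**Step 3: conclusion.** Let $R=\lambda\varepsilon$ with $0<\lambda\le\frac12$. For small $h$ we have $R\ge h$. By (5.1), Lemma 8 and (5.5), every $x\in\Sigma_h$ satisfies
$$\gamma R^d\le CR^{d/2}\|u-u_h\|_{L^2(B_R(x))}+CR\,(R/h)^k\int_{B_{2R}(x)}F .$$
Integrate over $\Sigma_h$ with respect to $\mathfrak m$. Apply the Cauchy–Schwarz inequality to the first term and (5.2) to both terms. After division by $R^d$,
$$c\le CR^{-1/2}\|u-u_h\|+C(R/h)^k\sqrt\varepsilon,$$
with constants independent of $\lambda$.

Finally, $(R/h)^k\sqrt\varepsilon=\lambda^k\kappa^{-k}\sqrt\varepsilon=\lambda^k$. Fixing $\lambda$ small, we conclude that
$$\|u-u_h\|\ge c\sqrt\varepsilon=c\,h^{k/(2k+1)} .\qquad∎$$

## 6. Scope

All results concern natural boundary conditions and exact discrete minimizers. In (P$_k$) the functional is integrated exactly. Parts (a) and (b) of Theorem 2 are worst-case statements. They do not decide whether (CR) and (DG) achieve the rate $h^{1/2}$ for every fixed piecewise smooth datum.
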